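\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GKdim}{GKdim}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\rank}{rank}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\lot}{\otimes^{\mathbf L}}

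\begin{document}
\title[Birationally commutative and birationally PI regular algebras]
{Classification and a noetherian criterion for birationally commutative\\ and birationally PI regular algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify, in every global dimension and without chain conditions, the Artin-Schelter regular domains generated in degree one whose point modules form a faithful family. They are the twists of polynomial rings and the twists of one cubic algebra of dimension three. More generally, a regular domain whose function skew field satisfies a polynomial identity is a twist of a PI algebra, and its Gelfand-Kirillov dimension equals its global dimension. We reduce the noetherian conjecture for these algebras to the freeness of one module over a commutative polynomial ring.
\end{abstract}

\maketitle

\section*{Introduction}
Two problems on regular algebras go back to Artin and Schelter \cite{AS}. One is to classify them. The other is to decide whether they are always noetherian domains whose Gelfand-Kirillov dimension equals their global dimension. In dimension three both were solved by means of point modules \cite{ATV1,ATV2}. Either the point modules form a faithful family, and the algebra is a twisted homogeneous coordinate ring of $\PP^2$ or $\PP^1\times\PP^1$, or they lie on a divisor. In dimension four, classifications are known under hypotheses on the Nakayama automorphism. Lu, Palmieri, Wu and Zhang \cite{LPWZ} treated the generic algebras with two generators, and Shen, Zhou and Lu \cite{SZL} those of Jordan type. Ingalls \cite{In} treated the Koszul domains with four generators and distinct eigenvalues.

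Here we let the dimension and the Nakayama automorphism be arbitrary and put a condition on the function skew field instead. Even a commutative function field allows unexpected behaviour. Rogalski and Sierra \cite{RSi} found Koszul domains of global dimension four, with Hilbert series $(1-t)^{-4}$, whose function field is that of a surface. The extra growth comes from the iterates of a birational map. Some of these algebras are noetherian and some are not. We show that the Gorenstein condition rules out this kind of growth in every dimension.

\begin{theorem}\label{thm:twist}
Let $A$ be an Artin-Schelter regular domain of global dimension $d$ whose function skew field is PI. Then a Zhang twist of $A$ by a graded automorphism is a PI algebra, and $\GKdim A=d$.
\end{theorem}

When the function field is commutative, Theorem \ref{thm:twist} leads to a Fano manifold. Two opposite bounds on the Gorenstein parameter then determine this manifold. We obtain the first case of the above dichotomy in all dimensions.

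\begin{theorem}\label{thm:class}
The following are equivalent for an Artin-Schelter regular domain $A$.
\begin{enumerate}
\item[(a)] No nonzero element of $A$ annihilates all point modules.
\item[(b)] The function skew field of $A$ is commutative.
\item[(c)] $A$ is a Zhang twist, by a graded automorphism, of $k[x_1,\dots,x_d]$ or of
$$\mathcal C=k\langle x,y\rangle/(x^2y-yx^2,\ xy^2-y^2x).$$
\end{enumerate}
\end{theorem}

In particular the conjectures of Artin and Schelter hold for these domains. In the general case of Theorem \ref{thm:twist} we are left with a PI algebra, which a priori need not be noetherian. We compare it with the reflexive hull of its trace ring, which always is.

\begin{theorem}\label{thm:PI}
Let $A$ be an Artin-Schelter regular PI domain of global dimension $d\ge2$ and Gorenstein parameter $l$. Let $\Lambda\supseteq A$ be the reflexive hull of its trace ring.
\begin{enumerate}
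\item[(a)] We have $\sum_{j\le n}\dim(\Lambda/A)_j=O(n^{d-2})$, and the canonical module of $\Lambda$ is a free right $\Lambda$-module on one generator of degree $l$.
\item[(b)] $A$ is noetherian if and only if $\Lambda$ is a Cohen-Macaulay module over its center, and this holds if and only if $A=\Lambda$.
\end{enumerate}
\end{theorem}

These results fall short of the general conjectures. We assume throughout that $A$ is a domain, and we have not proved that $\Lambda$ is always Cohen-Macaulay.

The closest earlier results assume the noetherian property. Stafford and Zhang \cite{StZ} settled the conjectures for noetherian PI algebras. Rogalski and Stafford \cite{RSt} and Sierra \cite{Si} classified the noetherian birationally commutative algebras of GK-dimension three. Mori and Ueyama \cite{MU} characterized categorically the noncommutative projective schemes of coherent regular algebras.

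Several ideas below are borrowed. Localizing the inverse dualizing bimodule is the method of Yekutieli and Zhang \cite{YZ}. Proposition \ref{prop:key} is a generic form of the fact that the Serre functor fixes points \cite{BO}. Twisting to simplify the Nakayama automorphism appears in \cite{RRZ,In}. Our use of the symmetry of the Hilbert series follows Stanley \cite{Sta}.

The paper is arranged as follows. Section 1 collects facts on regular algebras, twists and function skew fields. Theorem \ref{thm:twist} is proved in Section 2, the classification in Section 3, and Theorem \ref{thm:PI} in Section 4. Section 5 gives the ring-theoretic consequences.

The base field $k$ is algebraically closed of characteristic $0$, and $\otimes$ stands for $\otimes_k$. As in \cite{AS}, regular algebras are finitely generated in degree one. We exclude the trivial case $A=k$.

\section{Preliminaries}
We write $A^e=A\otimes A^{op}$, $A_+=A_{\ge1}$ and $M(i)_j=M_{i+j}$. The Hilbert series of $M$ is $H_M(t)$. For an automorphism $\nu$, the bimodule $A^\nu$ is $A$ with the action $a\cdot x\cdot b=ax\nu(b)$.

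\subsection{Artin-Schelter regular algebras}
\begin{definition}
A connected graded algebra $A$ is \emph{Artin-Schelter regular} (AS-regular) of dimension $d$ and Gorenstein parameter $l$ if it has global dimension $d$ and finite GK-dimension, $\Ext^i_A(k,A)=0$ for $i\ne d$, and $\Ext^d_A(k,A)\cong k(l)$.
\end{definition}

The next two facts need no chain condition. First, the minimal free resolution of $k$ is finite and self-dual \cite[Proposition 3.1]{SteZ}. Hence $H_A=1/p$ for a polynomial $p$ of degree $l\geq1$, and
\begin{equation}\label{eq:sym}
(-1)^dH_A(t^{-1})=t^lH_A(t).
\end{equation}
Second, by \cite[Lemma 1.2]{RRZ}, $A$ has a finite resolution by finitely generated graded free bimodules, and
\begin{equation}\label{eq:CY}
\RHom_{A^e}(A,A^e)\cong A^\nu(l)[-d]
\end{equation}
for a graded automorphism $\nu$, the \emph{Nakayama automorphism}. As in \cite{VdB}, it follows that for bounded complexes $M$ of left modules and $N$ of right modules there is a natural isomorphism
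\begin{equation}\label{eq:VdB}
\RHom_{A^e}(A,M\otimes N)\cong N\lot_AA^\nu(l)\lot_AM\,[-d].
\end{equation}

\begin{theorem}[{\cite[Theorem 1.1 and Corollary 1.2]{StZ}}]\label{thm:StZ}
A noetherian connected graded PI algebra of finite global dimension is Auslander regular and Cohen-Macaulay, and is a finite module over its center.
\end{theorem}

Here Cohen-Macaulay means that $\min\{i\mid\Ext^i_A(M,A)\ne0\}=\GKdim A-\GKdim M$ for all nonzero finitely generated $M$.

\subsection{Zhang twists}
Let $\tau$ be a graded automorphism of a graded algebra $A$. The \emph{Zhang twist} ${}^\tau\!A$ is the graded space $A$ with the product $a*b=a\,\tau^{\deg a}(b)$. Twisting by $\tau^{-1}$ recovers $A$. By \cite{Zh}, twisting preserves AS-regularity, the global dimension, and the properties of being a domain and of being noetherian. For noetherian algebras it also preserves Auslander regularity and the Cohen-Macaulay property.

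\subsection{Function skew fields}
Let $A$ be a connected graded domain of finite GK-dimension, finitely generated in degree one. The set $H$ of its nonzero homogeneous elements is an Ore set. Fix $0\ne z\in A_1$. Inverting $H$ gives
$$Q=D[z^{\pm1};\sigma],\qquad \sigma(c)=zcz^{-1},$$
where the division ring $D=Q_0$ is the \emph{function skew field} of $A$. We call $A$ \emph{birationally commutative} (resp.\ \emph{birationally PI}) if $D$ is commutative (resp.\ PI). Let $K$ be the center of $D$ and put $V=A_1z^{-1}\subseteq D$. Then $1\in V$ and
\begin{equation}\label{eq:An}
A_n=V\sigma(V)\cdots\sigma^{n-1}(V)\,z^n .
\end{equation}

The following growth argument is standard; compare \cite{ASt,RZ}.

\begin{lemma}\label{lem:fg}
If $D$ is PI, then $K$ is a finitely generated field extension of $k$ and $[D:K]<\infty$.
\end{lemma}
\begin{proof}
Let $D_n$ be the division subalgebra generated by $V,\dots,\sigma^{n-1}(V)$. Every element of $D$ is $ab^{-1}$ with $a,b\in A_n$ for some $n$, so $D=\bigcup D_n$ by \eqref{eq:An}. Put $W=A_nz^{-n}\subseteq D_n$. If some $w\in\sigma^n(V)$ lies outside $D_n$, then $W\cap Ww=0$, and so $\dim A_{n+1}\ge2\dim A_n$. This cannot happen for all $n$. Hence $\sigma^n(V)\subseteq D_n$ for some $n$. Then $\sigma(D_n)\subseteq D_n$, and $D=D_n$.

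By Kaplansky's theorem $D$ has a finite $K$-basis, which we take to contain $1$. Let $K'\subseteq K$ be the field generated over $k$ by the structure constants and by the coordinates of finitely many generators of $D$. The $K'$-span of the basis is a division ring containing these generators. So it is $D$, and $K'=K$.
\end{proof}

Recall that a \emph{point module} is a cyclic graded right module with Hilbert series $(1-t)^{-1}$.

\begin{lemma}\label{lem:faithful}
Let $\mathcal F$ be a family of graded right $A$-modules all of whose graded pieces have dimension at most $r$. If no nonzero element of $A$ annihilates all members of $\mathcal F$, then $D$ is PI of degree at most $r$. In particular $D$ is commutative if $r=1$.
\end{lemma}
\begin{proof}
For each $a\in H$ choose a shift $M^a$ of a member of $\mathcal F$ and $m^a\in M^a_0$ with $m^aa\ne0$. By the Ore condition the sets $H\cap bA$, for $b\in H$, have the finite intersection property. Let $\mathcal U$ be an ultrafilter on $H$ containing them, and let $\tilde k$ be the corresponding ultrapower of $k$.

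Put $P=\bigoplus_j\prod_{\mathcal U}M^a_j$. This is a graded right $\tilde k\otimes A$-module with $\dim_{\tilde k}P_j\le r$. Since $m^ab\neq0$ whenever $a\in H\cap bA$, the element $(m^a)\in P_0$ is not killed by any $b\in H$. So $(P\otimes_AQ)_0\neq0$. This space is the directed union of the images of the spaces $P_{\deg b}\otimes b^{-1}$, so its dimension over $\tilde k$ is at most $r$. The division ring $D$ acts on it $\tilde k$-linearly, and necessarily faithfully.
\end{proof}

\section{Function skew fields and Nakayama automorphisms}
In this section $A$ is a birationally PI AS-regular domain of dimension $d$ and parameter $l$. Graded automorphisms of $A$ extend to $Q$ and therefore act on $K$.

\subsection{Duality at the generic point}
We compute $\Ext_{Q^e}(Q,Q^e)$ once from $A$ and once from $D$.

\begin{proposition}\label{prop:key}
We have $\trdeg_kK=d-1$, and $\sigma^l\nu$ is the identity on $K$.
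\end{proposition}
\begin{proof}
The ring $Q$ is flat over $A$ on both sides, and $Q\otimes_AQ=Q$. So $Q\otimes_A-\otimes_AQ$ turns the finite free bimodule resolution of $A$ into one of $Q$. By \eqref{eq:CY},
\begin{equation}\label{eq:Q}
\RHom_{Q^e}(Q,Q^e)\cong Q^\nu(l)[-d].
\end{equation}

Put $m=\trdeg_kK$. By Lemma \ref{lem:fg}, $K^e$ is a regular noetherian ring and $K$ is its quotient by a maximal ideal of height $m$. Thus $\Ext^i_{K^e}(K,K^e)\ne0$ exactly when $i=m$. The algebra $D^e$ is finite and free over its center $K^e$. Its quotient $D^e\otimes_{K^e}K\cong\End_K(D)$ is a finite direct sum of copies of the $D^e$-module $D$. Hence $D$ is a perfect $D^e$-module, and $\Ext^i_{D^e}(D,D^e)\ne0$ exactly when $i=m$.

Put $U=\Ext^m_{D^e}(D,D^e)$. For $c\in K$ the central element $c\otimes1-1\otimes c$ of $D^e$ kills $D$, so it kills $U$. That is, the left and right actions of $K$ on $U$ agree.

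The bimodule $Q\otimes_DQ=Q^e\otimes_{D^e}D$ is bigraded. The element $z\otimes z^{-1}$ commutes with $D$, so $1\otimes1\mapsto z\otimes z^{-1}$ defines a bimodule automorphism $\alpha$ of bidegree $(1,-1)$. Multiplication maps each $Q_i\otimes_DQ_j$ isomorphically onto $Q_{i+j}$. We therefore have an exact sequence of graded bimodules
\begin{equation}\label{eq:ses}
0\to Q\otimes_DQ\xrightarrow{\ \alpha-1\ }Q\otimes_DQ\to Q\to0 .
\end{equation}
Since $Q^e$ is free over $D^e$, the group $\Ext^i_{Q^e}(Q\otimes_DQ,Q^e)$ vanishes for $i\ne m$. For $i=m$ it is the bigraded module $U\otimes_{D^e}Q^e$, whose component of bidegree $(0,0)$ is $U$. The automorphism $\alpha^*$ of this module has bidegree $(1,-1)$. So $\alpha^*-1$ is injective, and $U$ maps isomorphically onto the part of its cokernel of total degree zero.

The long exact sequence of \eqref{eq:ses} now shows that $\Ext^i_{Q^e}(Q,Q^e)$ vanishes for $i\ne m+1$, and that $\Ext^{m+1}_{Q^e}(Q,Q^e)_0\cong U$ as $D$-bimodules. Comparing with \eqref{eq:Q} gives $d=m+1$ and $U\cong(Q^\nu)_l$. Hence
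$$cz^l=z^l\nu(c)=\sigma^l\nu(c)\,z^l\qquad\text{for all } c\in K. \qedhere$$
\end{proof}

\subsection{The twist}
Let $\tau$ be a graded automorphism of $A$. Then $\tau(z)=fz$ with $f\in D$, and so $\tau$ commutes with $\sigma$ on $K$. The graded quotient ring of ${}^\tau\!A$ is ${}^\tau Q$, where $z*c=\sigma\tau(c)*z$ for $c\in D$. Thus twisting leaves $D$ and $V$ unchanged and replaces $\sigma$ by $\sigma\tau$.

\begin{lemma}\label{lem:finite}
There is a graded automorphism $\tau$ of $A$ such that $\sigma\tau$ has finite order on $K$.
\end{lemma}
\begin{proof}
The graded automorphisms of $A$ form a closed subgroup of $\mathrm{GL}(A_1)$. Let $G$ be the identity component of the closure of the group generated by $\nu$. Choose $s\ge1$ with $\nu^s\in G$. The group $G$ is the product of a torus and a vector group, so it is divisible. Take $\tau\in G$ with $\tau^{ls}=\nu^s$. By Proposition \ref{prop:key}, on $K$ we have $(\sigma\tau)^{ls}=\nu^{-s}\tau^{ls}=1$.
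\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:twist}]
Twisting does not change the Hilbert series. By Lemma \ref{lem:finite} we may therefore assume that $\sigma^N=1$ on $K$ for some $N\ge1$. By the Skolem-Noether theorem, $\sigma^N$ is conjugation by some $a\in D$. Then $u=a^{-1}z^N$ commutes with $D$, and $Q$ is a finite free module over the commutative ring $K[u^{\pm1}]$. So $Q$ and $A$ are PI, and $\GKdim Q=\trdeg_kK+1=d$.

By Posner's theorem $Q$ lies in a central localization of $A$. Central localization preserves GK-dimension \cite[Proposition 4.2]{KL}. Hence $\GKdim A=d$.
\end{proof}

\section{Birationally commutative regular algebras}
Let $A$ be an AS-regular domain of dimension $d\ge2$ with $D=K$, and put $n=d-1$. Until the proof of Theorem \ref{thm:class} we assume that $\sigma^N=1$ for some $N\ge1$.

\subsection{The associated Fano manifold}
By \eqref{eq:An}, the Veronese subring $R=A^{(N)}\subseteq K[z^N]$ is a commutative domain generated by $A_N$. The algebra $A$ is generated by $A_{<N}$ as an $R$-module on either side. In particular $A$ is noetherian.

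Put $Y=\Proj R$, a projective variety with function field $K$ and dimension $n$. By the Segre embedding, $Y$ is the closure of the image of the rational map to $\PP(V^*)^N$ given by $V,\sigma(V),\dots,\sigma^{N-1}(V)$. Hence $\sigma$ induces an automorphism of $Y$, which permutes the factors cyclically. The sheaves
$$\cM_i=\sigma^i(V)\,\cO_Y\subseteq K\qquad(i\in\mathbb Z/N)$$
are invertible and globally generated, and are permuted by this automorphism. Their product is the ample sheaf $\cO_Y(1)$. Since $n\ge1$, none of them is trivial.

\begin{proposition}\label{prop:fano}
The variety $Y$ is smooth, $\rank K_0(Y)\le l$, and
$$\omega_Y^{-1}\cong\cM_0\otimes\cdots\otimes\cM_{l-1}.$$
Moreover $\omega_Y^{-1}$ is ample.
\end{proposition}
\begin{proof}
As $A$ is generated in degree one, $M\mapsto M^{(N)}$ induces an equivalence from finitely generated graded right $A$-modules, modulo finite-dimensional ones, to coherent sheaves on $Y$ \cite[Proposition 5.10]{AZ}. Let $\cN_j$ be the image of $A(j)$. Then $\cN_{j+N}\cong\cN_j(1)$. For $j\ge0$, the sheaf $\cN_j$ is associated with $A_jR$, and $A_j=z^j\sigma^{-j}(V)\cdots\sigma^{-1}(V)$. Thus $\cN_j\cong\cM_{-j}\otimes\cdots\otimes\cM_{-1}$. It follows that every $\cN_j$ is invertible and that
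$$\cN_{-l}\cong(\cM_0\otimes\cdots\otimes\cM_{l-1})^{-1}.$$

Since $A$ is noetherian of finite global dimension, each coherent sheaf has a finite resolution by finite sums of the $\cN_j$. So $Y$ is smooth. Also $t^j\mapsto[\cN_{-j}]$ is an additive surjection $\mathbb Z[t^{\pm1}]\to K_0(Y)$. It kills $t^jp(t)$ for all $j$, because $k$ maps to the zero sheaf. As $p$ has degree $l$, we get $\rank K_0(Y)\le l$.

By \cite[Theorem 8.1]{AZ}, for all $j$,
\begin{equation}\label{eq:coh}
h^0(\cN_j)=\dim A_j=h^n(\cN_{-l-j}).
\end{equation}
Put $\mathcal E=\omega_Y\otimes\cN_{-l}^{-1}$. Serre duality and \eqref{eq:coh} give $h^0(\mathcal E(q))=h^0(\cO_Y(q))$ for all $q$. Taking $q=0$, we find a nonzero section $s$ of $\mathcal E$. Then every section of $\mathcal E(q)$ is a multiple of $s$. As $\mathcal E(q)$ is globally generated for large $q$, the section $s$ vanishes nowhere. So $\omega_Y\cong\cN_{-l}$.

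Finally, the product of the $N$ translates of this isomorphism under $\sigma$ gives $\omega_Y^{-N}\cong\cO_Y(l)$.
\end{proof}

\subsection{The classification}
Let $\rho$ be the Picard number of $Y$. We use the following special case of a theorem of Brown, McKernan, Svaldi and Zong.

\begin{theorem}[{\cite[Corollary 1.3]{BMSZ}}]\label{thm:BMSZ}
On a smooth projective variety of dimension $n$ and Picard number $\rho$, a reduced anticanonical divisor with simple normal crossings has at most $n+\rho$ components.
\end{theorem}

\begin{lemma}\label{lem:bounds}
We have $2+(n-1)\rho\le l\le n+\rho$.
\end{lemma}
\begin{proof}
Let $h$ be an ample class. If $n\ge2$, the form $(x,y)\mapsto xyh^{n-2}$ on divisors modulo numerical equivalence is nondegenerate, by the Hodge index theorem. So for $1\le j\le n-1$ the classes $xh^{j-1}$ span a space of dimension at least $\rho$ in $CH^j(Y)_{\mathbb Q}$. Since $K_0(Y)_{\mathbb Q}\cong CH^*(Y)_{\mathbb Q}$, Proposition \ref{prop:fano} gives the first inequality.

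For $0\le i<l$ choose general divisors $\Delta_i\in|\cM_i|$. They are nonzero, and by Bertini's theorem their sum is reduced with simple normal crossings. The sum is anticanonical and has at least $l$ components. Theorem \ref{thm:BMSZ} gives the second inequality.
\end{proof}

\begin{proposition}\label{prop:Y}
Either $(Y,\cM_0)\cong(\PP^n,\cO(1))$, or $(Y,\cM_0)\cong(\PP^1\times\PP^1,\cO(1,0))$ and $\sigma$ exchanges the two rulings.
\end{proposition}
\begin{proof}
Lemma \ref{lem:bounds} gives $(n-2)(\rho-1)\le0$. Since a curve has $\rho=1$, there are two cases.

\emph{Case 1: $\rho=1$.} Then $l=n+1$. A Fano manifold has torsion-free Picard group, so all the $\cM_i$ are isomorphic and ample. Thus $\omega_Y^{-1}\cong\cM_0^{n+1}$. By the theorem of Kobayashi and Ochiai \cite{KO}, $(Y,\cM_0)\cong(\PP^n,\cO(1))$.

\emph{Case 2: $n=2$ and $\rho\ge2$.} Then $Y$ is a del Pezzo surface and $l=\rho+2$. The positive integer $e=-K_Y\cdot\cM_i$ does not depend on $i$, so
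$$10-\rho=K_Y^2=(\rho+2)e .$$
The only solutions are $(\rho,e)=(4,1)$ and $(\rho,e)=(2,2)$. In both, the Hodge index inequality $K_Y^2\,\cM_i^2\le e^2$ forces $\cM_i^2=0$. By adjunction $e$ is then even, so $\rho=e=2$.

The $\cM_i$ are nef of square zero, and they are not all proportional because their product is ample. This excludes the blow-up of $\PP^2$ in a point. Hence $Y=\PP^1\times\PP^1$, each $\cM_i$ is a ruling, and both rulings occur.
\end{proof}

We write $B(Y,\cM,\sigma)$ for the twisted homogeneous coordinate ring \cite{AV}.

\begin{proof}[Proof of Theorem \ref{thm:class}]
Lemma \ref{lem:faithful} gives (a)$\Rightarrow$(b).

(b)$\Rightarrow$(c). If $d=1$ then $A=k[x]$, so let $d\ge2$. Choose $\tau$ as in Lemma \ref{lem:finite}, and construct $Y\subseteq\PP(V^*)^N$ and the $\cM_i$ from ${}^\tau\!A$. If $\tau(z)=fz$, then $\tau(V)f=V$, so $\tau$ induces an automorphism $g$ of $\PP(V^*)$. Since $\tau$ commutes with $\sigma\tau$, its action on $K$ comes from the restriction of $g\times\cdots\times g$ to $Y$. This restriction fixes the class of each $\cM_i$.

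So $\sigma$ is also induced by an automorphism of $Y$, and it permutes the classes $\cM_i$ as $\sigma\tau$ does. By \eqref{eq:An}, $A\subseteq B(Y,\cM_0,\sigma)$. By \eqref{eq:coh} the two algebras have the same Hilbert series, so they are equal. We now apply Proposition \ref{prop:Y}.

If $Y=\PP^n$, then $\sigma$ is linear and $B(\PP^n,\cO(1),\sigma)$ is a Zhang twist of the polynomial ring.

If $Y=\PP^1\times\PP^1$, then $\sigma(p,q)=(\alpha q,\beta p)$ with $\alpha,\beta\in\mathrm{PGL}_2(k)$. Choose $\gamma$ with $\gamma^2=\alpha\beta$. In the coordinate $q'=\gamma^{-1}\alpha q$ we have $\sigma(p,q')=(\gamma q',\gamma p)$. Hence $A$ is a Zhang twist, by a lift of $\gamma$, of $B(Y,\cO(1,0),\iota)$, where $\iota$ exchanges the factors. The last algebra is the regular algebra $\mathcal C$ \cite{ATV1}.

(c)$\Rightarrow$(a). These algebras are twisted homogeneous coordinate rings of varieties. Each closed point gives a point module, and a homogeneous element killing all of them is a section vanishing at every point.
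\end{proof}

\section{Regular PI algebras}
In this section $A$ is an AS-regular PI domain of dimension $d\ge2$. By Theorem \ref{thm:twist}, $\GKdim A=d$. Let $\cQ$ be the quotient division ring of $A$.

\subsection{The hull of the trace ring}
Let $Z\subseteq\cQ$ be the algebra generated by the reduced traces of elements of $A$, and let $T=AZ$ be the \emph{trace ring}. By \cite[13.9.6 and 13.9.11]{MR}, $Z$ is finitely generated, $T$ is a finite $Z$-module, and $A$ contains a nonzero ideal of $T$. Both $Z$ and $T$ are graded subalgebras of $Q$, because the reduced trace preserves degrees. The \emph{reflexive hull} of $T$ is
$$\Lambda=\{x\in\cQ\mid x\mathfrak a\subseteq T\text{ for some ideal }\mathfrak a\subseteq Z\text{ of height}\ge2\}.$$
It is stable under $\nu$.

Choose a graded Noether normalization $R=k[r_1,\dots,r_d]\subseteq Z$. Then $\Lambda$ is the double dual of $T$ over $R$. So $\Lambda$ is a graded domain, finite and reflexive over $R$. Being a domain which is bounded below and locally finite, it is connected graded. It is Cohen-Macaulay over its center exactly when it is free over $R$.

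The largest ideal of $T$ contained in $A$ is graded, and it meets $R$ nontrivially. Since $\Lambda/T$ is a finitely generated torsion $R$-module, there is a nonzero homogeneous $c\in R$ with
\begin{equation}\label{eq:cond}
c\Lambda\subseteq A .
\end{equation}

Put $\omega_R=R(-\sum\deg r_i)$ and $\DD\Lambda=\RHom_R(\Lambda,\omega_R)$. Computed with an injective resolution of $\omega_R$, this is a complex of $\Lambda$-bimodules. The \emph{canonical module} of $\Lambda$ is $\omega_\Lambda=H^0(\DD\Lambda)$.

\subsection{A fundamental class}
Put $S=R\otimes R$. The Koszul resolution of $R$ over $S$, and the fact that $\Lambda$ is perfect over $R$, give isomorphisms
$$\RHom_R(\Lambda,\Lambda)\cong\Lambda\lot_R\RHom_R(\Lambda,R)\cong\RHom_S(R,\Lambda\otimes\DD\Lambda)[d].$$
They respect the $A$-bimodule structures induced by the left action of $A$ on $\Lambda$. To see this, compute with a bounded resolution of $\Lambda$ by left $A\otimes R$-modules that are projective over $R$. Composing with the map induced by $S\to R$, we obtain
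$$\partial:\RHom_R(\Lambda,\Lambda)\to\Lambda\otimes\DD\Lambda\,[d].$$
Left multiplication is a bimodule map $\lambda:A\to\RHom_R(\Lambda,\Lambda)$. By \eqref{eq:VdB}, the composite is an element of degree zero
$$\varepsilon=\partial\lambda\in\Ext^d_{A^e}(A,\Lambda\otimes\DD\Lambda)\cong H^0\big(\DD\Lambda\lot_A\Lambda^\nu\big)(l).$$
The right action of $\Lambda$ on $\DD\Lambda$ sends $\varepsilon$ to an element $\theta\in(\omega_\Lambda)_l$.

\begin{lemma}\label{lem:theta}
The element $\theta$ is nonzero.
\end{lemma}
\begin{proof}
Let $E$ be the fraction field of $R$, so that $\Lambda\otimes_RE=\cQ$. Put $\cQ^*=\Hom_E(\cQ,E)$. Since $\cQ$ is a localization of $A$, the image of $\varepsilon$ in
$$\Ext^d_{A^e}(A,\cQ\otimes\cQ^*)=\Ext^d_{\cQ^e}(\cQ,\cQ\otimes\cQ^*)$$
is the class defined in the same way from $\cQ$ and $E$.

The algebra $\cQ^e$ is free over $E^e$, the bimodule $\cQ$ is a module over $\cQ^e\otimes_{E^e}E$, and $\RHom_{E^e}(E,\cQ\otimes\cQ^*)[d]\cong\End_E(\cQ)$. By adjunction, composition with $\partial$ is therefore a bijection
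$$\Hom_{\cQ^e}(\cQ,\End_E(\cQ))\to\Ext^d_{\cQ^e}(\cQ,\cQ\otimes\cQ^*).$$
Left multiplication is a nonzero element of the first group, so $\varepsilon$ has nonzero image in $\cQ^*\otimes_A\cQ^\nu$. The action map from this space to $\cQ^*$ is bijective, and it sends that image to $\theta$.
\end{proof}

The inclusion $\theta\Lambda\subseteq\omega_\Lambda$ bounds the canonical module from below. The symmetry \eqref{eq:sym} bounds it from above.

\begin{proof}[Proof of Theorem \ref{thm:PI}(a)]
For rational functions write $f\equiv g$ if $f-g$ has a pole of order at most $d-2$ at $t=1$. Put $C=\Lambda/A$. The series $H_C=H_\Lambda-H_A$ is rational. By \eqref{eq:cond} it is bounded termwise by $H_{\Lambda/c\Lambda}$. So $H_C\equiv\gamma(1-t)^{1-d}$ with $\gamma\ge0$.

A finite free resolution of $\Lambda$ over $R$ shows that
$$\sum_j(-1)^jH_{\Ext^j_R(\Lambda,\omega_R)}(t)=(-1)^dH_\Lambda(t^{-1}).$$
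Since $\Lambda$ is reflexive, the terms with $j>0$ are supported in codimension at least two. Using \eqref{eq:sym}, we get
$$H_{\omega_\Lambda}(t)-t^lH_\Lambda(t)\equiv(-1)^dH_C(t^{-1})-t^lH_C(t)\equiv-2\gamma(1-t)^{1-d}.$$

By Lemma \ref{lem:theta}, $\theta\Lambda\cong\Lambda(-l)$. So the left side is the Hilbert series of $\omega_\Lambda/\theta\Lambda$, and is nonnegative for $0<t<1$. Hence $\gamma=0$. As $H_C$ has nonnegative coefficients, evaluating it at $1-1/n$ gives the bound on the growth of $C$.

It also follows that $\omega_\Lambda/\theta\Lambda$ is supported in codimension at least two. Both $\omega_\Lambda$ and $\theta\Lambda$ are reflexive over $R$, so $\omega_\Lambda=\theta\Lambda$.
\end{proof}

\subsection{The noetherian criterion}
\begin{proof}[Proof of Theorem \ref{thm:PI}(b)]
Suppose that $\Lambda$ is free over $R$. Then $\DD\Lambda=\theta\Lambda$, and $\varepsilon$ lies in the component of degree $l$ of $\theta\Lambda\otimes_A\Lambda^\nu$. This component is spanned by $\theta\otimes1$. Since $\varepsilon$ maps to $\theta$, we have $\varepsilon=\theta\otimes1$.

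The right action of $\Lambda$ on itself gives a second bimodule structure on $\Lambda\otimes\omega_\Lambda$ and on $\End_R(\Lambda)$. It commutes with the actions of $A^e$ and $S$, so $\partial$ respects it. On $\End_R(\Lambda)$ it is given by composing with right multiplications, which commute with the image of $\lambda$. Therefore $x\varepsilon=\varepsilon x$ for all $x\in\Lambda$; that is,
$$x\theta\otimes1=\theta\otimes\nu(x)\quad\text{in }\theta\Lambda\otimes_A\Lambda .$$

Let $x\in\Lambda_+$. Multiplying the two factors gives $x\theta=\theta\nu(x)$. Applying the augmentation $\Lambda\to k$ to the second factor gives $x\theta\in\theta\Lambda A_+$. Hence $\nu(x)\in\Lambda A_+$, and so $\Lambda_+=\Lambda A_+$. Induction on the degree gives $\Lambda=A$.

If $A=\Lambda$, then $A$ is finite over $R$, hence noetherian. Its local cohomology with respect to $R_+$ agrees with that with respect to $A_+$ \cite[Theorem 8.3]{AZ}. The latter vanishes below degree $d$, so $\Lambda$ is Cohen-Macaulay over $R$.

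Finally let $A$ be noetherian. By \eqref{eq:cond}, $C$ is a finitely generated $A$-module, and $\GKdim C\le d-2$ by part (a). By Theorem \ref{thm:StZ}, $\Ext^1_A(C,A)=0$. So the torsion module $C$ is a direct summand of the torsion-free module $\Lambda$, and $C=0$.
\end{proof}

\section{Properties of the algebras}
\begin{theorem}\label{thm:prop}
Let $A$ be a birationally PI AS-regular domain, and let $A'$ be a PI twist of $A$. Assume that $A$ is birationally commutative, or that $A$ is noetherian, or that the reflexive hull of the trace ring of $A'$ is Cohen-Macaulay. Then $A'$ is a finite module over its center, and $A$ is strongly noetherian, Auslander regular and Cohen-Macaulay.
\end{theorem}
\begin{proof}
We may assume $d\geq2$. By Theorems \ref{thm:class} and \ref{thm:PI}, $A'$ is noetherian in each case. By Theorem \ref{thm:PI} it equals its hull, and so is finite over a central polynomial ring. Theorem \ref{thm:StZ} applies to $A'$, and the homological properties pass to the twist $A$. For a commutative noetherian algebra $B$, the ring $A'\otimes B$ is noetherian, and hence so is its Zhang twist $A\otimes B$.
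\end{proof}

\begin{corollary}
Let $A$ be an AS-regular domain of dimension $d\ge4$.
\begin{enumerate}
\item[(a)] If $A$ is not a Zhang twist of a polynomial ring, then a nonzero ideal of $A$ annihilates all point modules.
\item[(b)] If $A$ is not a Zhang twist of a PI algebra, then for each $r$ a nonzero ideal of $A$ annihilates all graded modules whose graded pieces have dimension at most $r$.
\end{enumerate}
\end{corollary}
\begin{proof}
Part (a) follows from Theorem \ref{thm:class}. Part (b) follows from Lemma \ref{lem:faithful} and Theorem \ref{thm:twist}.
\end{proof}

Part (a) applies to every non-Koszul regular domain of dimension at least four. This includes the algebras of \cite{LPWZ} and the algebras of Jordan type in \cite{SZL}.

By Theorems \ref{thm:twist} and \ref{thm:PI}, the noetherian conjecture for birationally PI regular domains is equivalent to a positive answer to the following question.

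\begin{question}
Let $A$ be an AS-regular PI domain. Is the reflexive hull of its trace ring always Cohen-Macaulay?
\end{question}

\end{document}
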